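\documentclass{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{definition}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Obs}[Teo]{Remark}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Exa}[Teo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\VR}{\mathcal{O}}
\newcommand{\PI}{\mathfrak{p}}
\newcommand{\QI}{\mathfrak{q}}
\newcommand{\MI}{\mathfrak{m}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\NI}{\mathfrak{N}}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\Quot}{Quot}

\begin{document}
\title[Reduction to rank one in the same field]{Reduction of local uniformization to the rank one valuations of the same field}
\author{Claude}
\date{Autonomous unpublished manuscript}

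\begin{abstract}
The known reductions of local uniformization to rank one use valuations on all the subvarieties of all the models of a field. We prove that, for embedded local uniformization, the rank one valuations of the field itself suffice. It is even enough that each of them has one regular model which accounts for its rational rank and its residual transcendence degree. This holds over every quasi-excellent domain which contains a field and has infinite residue fields, and it fails without quasi-excellence. For arbitrary Noetherian local rings of residue characteristic zero, or of dimension at most three, we reduce the problem to discrete valuations.
\end{abstract}
\maketitle

\section{Introduction}

Local uniformization is resolution of singularities along a valuation. Zariski proved it for varieties of characteristic zero in \cite{Zar}. For quasi-excellent schemes it is known in residue characteristic zero, by the work of Hironaka \cite{Hir} and Temkin \cite{Tem_1}, and in dimension at most three, by the work of Cossart and Piltant \cite{CP_2}. Resolution in large characteristic is the subject of the recent report \cite{PS}. In general the problem is open.

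The essential case is that of rank one valuations. Novacoski and Spivakovsky made this precise in \cite{NS_1}. They consider a category of Noetherian local rings closed under homomorphic images, finitely generated birational extensions and localizations. They show that each of three forms of local uniformization (plain, weak embedded and embedded) holds for all valuations on the category if it holds for those of rank one. They treated rings with zero divisors in \cite{NS_3}. Temkin \cite{Tem_2} proved the reduction for a logarithmic form, for classes of quasi-excellent schemes closed under modifications and closed immersions.

These results have two features in common. First, to uniformize the valuations of one field $K$ they need information about many other fields. If $\nu=\nu_1\circ\nu_2$, the hypothesis is applied to $\nu_2$, which lives on a subvariety of a model of $K$. Second, they assume in rank one the same form of local uniformization that they conclude. In this paper we remove the first restriction and weaken the second.

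Let $R$ be a Noetherian domain and $K$ a finitely generated extension of $\Quot(R)$. The reader may think of a function field $K$ over a field $R$. A \textbf{model} is a local ring, essentially of finite type over $R$, with $R\subseteq A\subseteq \Quot(A)=K$. A valuation $\nu$ of $K$ is \textbf{over} $R$ if $R\subseteq\VR_\nu$. It admits \textbf{local uniformization} if for every model $A$ dominated by $\VR_\nu$ there is a regular model $B\supseteq A$ dominated by $\VR_\nu$. It admits \textbf{embedded local uniformization} if moreover, given non-zero $g_1,\ldots,g_q\in A$ with $\nu(g_1)\leq\ldots\leq\nu(g_q)$, we can choose $B$ so that the $g_i$ are monomials in one regular system of parameters and $g_1\mid\ldots\mid g_q$. Monomials are always taken up to units.

\begin{Teo}\label{Teo_1}
Assume that $R$ is quasi-excellent, contains a field and has infinite residue fields. If every rank one valuation of $K$ over $R$ admits embedded local uniformization, then so does every valuation of $K$ over $R$.
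\end{Teo}

Quasi-excellence cannot be omitted (Example \ref{Ex_1}). On the other hand, much less is needed from the rank one valuations. We call a model $A$ \textbf{adapted} to $\nu$ if
\begin{itemize}
\item $A$ is regular and dominated by $\VR_\nu$,
\item the residue field of $\nu$ is algebraic over that of $A$, and
\item the values of some regular system of parameters of $A$ span $\nu K\otimes\Q$.
\end{itemize}
An adapted model need not dominate any prescribed model, and no prescribed function has to be a monomial in it. The \textbf{components} of $\nu$ are the quotients of consecutive convex subgroups of the value group $\nu K$.

\begin{Teo}\label{Teo_2}
Let $R$ be as in Theorem \ref{Teo_1} and let $r\geq 1$. Assume that every rank one valuation of $K$ over $R$ of rational rank at most $r$ has an adapted model. Then every valuation of $K$ over $R$ whose components have rational rank at most $r$ admits embedded local uniformization.
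\end{Teo}

We prove the conclusion in the logarithmic form of \cite{Tem_2}, in which the exceptional locus is monomialized as well. For $r=1$ the condition on the parameters is automatic, so a non-embedded hypothesis gives an embedded conclusion. The proof also shows that one rational function field controls all the function fields of smaller dimension.

\begin{Cor}\label{Cor_1}
\begin{description}
\item[(1)] Let $R$ be as in Theorem \ref{Teo_1}. If every valuation of $K$ over $R$ of rational rank one admits local uniformization, then every valuation of $K$ over $R$ whose rank equals its rational rank admits embedded local uniformization.
\item[(2)] Let $k$ be an infinite perfect field. If every rank one valuation of $k(X_1,\ldots,X_n)$ over $k$ has an adapted model, then all the valuations over $k$ of all the function fields of transcendence degree smaller than $n$ admit embedded local uniformization.
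\end{description}
\end{Cor}

Our last result returns to the categories of \cite{NS_1}, with no excellence assumption. In the ranges where complete local rings can be resolved, it replaces rank one valuations by discrete ones (value group $\Z$). It also identifies the categories in which local uniformization holds.

\begin{Teo}\label{Teo_3}
Let $\mathcal M$ be a class of Noetherian local rings which is closed under homomorphic images and under localizations at primes of finitely generated birational extensions. Assume that each member of $\mathcal M$ contains $\Q$ or has dimension at most three. The following are equivalent.
\begin{description}
\item[(a)] Every discrete valuation centered at a domain in $\mathcal M$ admits local uniformization.
\item[(b)] The formal fibres of the members of $\mathcal M$ are regular.
\item[(c)] Every valuation centered at a domain in $\mathcal M$ admits embedded local uniformization.
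\end{description}
\end{Teo}

Theorem \ref{Teo_2} rests on one idea, which is used twice. We put a given valuation in a family parametrized by a polydisc. The Gauss norm of the polydisc is a new rank one valuation of $K$, and a uniformization of it also uniformizes the general member of the family. In the first application the family consists of translates of a valuation of $K$, and we translate the general member back. In the second it consists of formal deformations of a subvariety, each isomorphic to the original one.

The auxiliary Lemmas are close to known arguments. Lemma \ref{Le_comp} is a form of the main construction of \cite{NS_1} and of the key lemma of \cite{Tem_2}. The descent in Lemma \ref{Le_hat} follows an idea of Cossart and Piltant \cite{CP_1}, \cite{CP_2}. The prime $\PP$ of Lemma \ref{Le_fib} is the implicit ideal of \cite{HOST}, which was used for local uniformization in \cite{San}. The successive approximation in Proposition \ref{Pr_2} is that of Tougeron's implicit function theorem.

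The statement one would like best is that plain local uniformization of the rank one valuations of $K$ suffices, over every quasi-excellent domain. We do not prove this. In rational rank at least two we do not know in general how to pass from regular models to an adapted one. Also, our proof of Theorem \ref{Teo_2} covers neither finite residue fields nor mixed characteristic.

\section{Preliminaries}

We use \cite{Mat} as a reference for commutative algebra. Let $(A,\MI)$ be a Noetherian local ring. A \textbf{semivaluation} $v$ centered at $A$ is a valuation centered at $A/\PI$ for some prime $\PI$, extended by $v(\PI)=\infty$. The prime $\PI$ is its \textbf{support}. We call $v$ \textbf{real} if its value group is a non-zero subgroup of $\R$.

\subsection{Charts}

\begin{Def}
A \textbf{chart} for $(A,v)$ is a pair $(h,C)$ with the following properties. The \textbf{denominator} $h\in A$ has finite value, and $C$ is a finitely generated $A$-subalgebra of $A[1/h]$ on which $v\geq0$. The localization $B$ of $C$ at the center of $v$ is regular, and $h$ is a monomial in a regular system of parameters of $B$.

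We call $B$ the \textbf{ring} of the chart. The chart is \textbf{adic} if $\MI^NB\subseteq hB$ for some $N$. We say that $v$ is \textbf{log uniformizable} on $A$ if every $g\in A$ of finite value divides the denominator of some chart.
\end{Def}

An element of $A$ which divides a power of $h$ in $B$ is a monomial in the same parameters. We may multiply the denominator by it without changing $B$.

\begin{Lema}\label{Le_tor}
Assume that $v$ is log uniformizable on $A$. Take $g\in A$ of finite value and finitely many $a_j,b_j\in A$ with $v(a_j)<\infty$ and $v(a_j)\leq v(b_j)$. Then there is a chart $(h,C)$ such that $g$ and the $a_j$ divide $h$ and $b_j/a_j\in C$ for all $j$. If $v$ is real, the chart can be taken adic.
\end{Lema}
\begin{proof}
We use the principalization of monomial ideals (see for instance \cite{Gow}). Given two monomials in a regular local ring, finitely many local blowing ups along ideals $(u,u')$, generated by two of the parameters involved, make one of them divide the other. At each step the ring stays regular and monomials stay monomials.

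If $B$ is the ring of a chart $(h,C)$ and $u,u'$ divide $h$, then $u/u'\in B[1/h]$ is a unit of $B$ times an element of $A[1/h]$. Hence such a blowing up gives a chart with the same denominator and a larger algebra.

Replacing $b_j$ by $a_j+b_j$ when $v(b_j)=\infty$, we may assume that all the values are finite. Take a chart whose denominator is divisible by $g\prod a_jb_j$, make $a_j$ divide $b_j$ in $B$, and adjoin the $b_j/a_j$ to $C$. If $v$ is real, then $\MI$ has generators $t_i$ of finite value. We ask also that they divide $h$. For large $N$ we have $v(t_i^N)\geq v(h)$, and we make $h$ divide each $t_i^N$.
\end{proof}

\begin{Lema}\label{Le_mod}
Let $A$ be a domain, let $v$ be a valuation of $\Quot(A)$ centered at $A$ and let $0\neq h_0\in A$. Let $A'$ be the localization at the center of $v$ of a finitely generated $A$-subalgebra of $A[1/h_0]\cap\VR_v$.
\begin{description}
\item[(1)] Let $B$ be the ring of a chart for $(A',v)$ with denominator $h'$, and assume that $h_0$ divides a power of $h'$ in $B$. Then $B$ is the ring of a chart for $(A,v)$ whose denominator has the same prime divisors in $B$ as $h'$.
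\item[(2)] $v$ is log uniformizable on $A$ if and only if it is so on $A'$.
\end{description}
\end{Lema}
\begin{proof}
Every element of $A'$ is a unit times an element of $A[1/h_0]$. Write $h'$ as a unit times $h/h_0^j$ with $h\in A$. Then $B$ is a localization of a finitely generated subalgebra of $A[1/hh_0]$. This proves (1) and the ``if'' part of (2). Conversely, by Lemma \ref{Le_tor} there are charts for $(A,v)$ whose rings contain $A'$ and whose denominators are divisible by any given non-zero element of $A$. They give charts for $(A',v)$.
\end{proof}

So for a valuation of $K$ over $R$, being log uniformizable does not depend on the model which it dominates. By Lemma \ref{Le_tor}, it implies embedded local uniformization.

Suppose that the blowing up of an ideal $I$ is regular at the center of $v$, and that the preimage of $V(I)\cup V(g)$ has simple normal crossings there. This gives a chart whose denominator is $g$ times a local generator of $I$. Hence the results of \cite{Hir}, \cite{Tem_1} and \cite{CP_2} yield the following (see \cite[\S 2.1]{Tem_2}).

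\begin{Teo}\label{Teo_known}
Every valuation centered at a quasi-excellent local domain which contains $\Q$ or has dimension at most three is log uniformizable.
\end{Teo}

We use this only in Theorem \ref{Teo_3} and Example \ref{Ex_1}.

\subsection{Composite valuations}

\begin{Lema}\label{Le_comp}
Let $v$ be a semivaluation centered at $A$ with support $\PI$. Assume that $A_\PI$ is regular, with regular system of parameters $y_1,\ldots,y_n\in\PI$, and that $v$ is log uniformizable on $A/\PI$. Then for every $g\in A\setminus\PI$ there are a chart $(h,C)$ for $(A,v)$ with $g\mid h$ and an integer $N$ with the following property: the $y_i/h^N$, together with the parameters dividing $h$, are part of a regular system of parameters of the ring of the chart.
\end{Lema}
\begin{proof}
Take $a\notin\PI$ with $a\PI\subseteq(y)$. Take a chart $(\overline h,\overline C)$ for $(A/\PI,v)$, with ring $\overline B$, whose denominator is the image of some $h\in gaA$. Let $C_1\subseteq A[1/h]$ be a finitely generated $A$-algebra mapping onto $\overline C$. The kernel is $\PI_1=C_1\cap(y)A[1/h]$, so $h^{N-1}\PI_1\subseteq(y)C_1$ for some $N$. Set $y'_i=y_i/h^N$ and $C=C_1[y']$. Then
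\begin{equation}\label{eq_1}
\PI_1\subseteq h\,(y')C,
\end{equation}
and hence $C/(y')=\overline C$. Let $B$ be the localization of $C$ at the center of $v$. We have $B/(y')=\overline B$ and $B_{(y')}=A_\PI$, so $\dim B\geq\dim\overline B+n$. Therefore $B$ is regular, with parameters $(u,y')$, where $u$ lifts a regular system of parameters of $\overline B$ in which $\overline h$ is a monomial.

We may take $u$ in $C_1$. Then $sh-s'u^\alpha\in\PI_1$ for some $s,s'\in C_1$ of value zero. By (\ref{eq_1}) we have $h(s-e)=s'u^\alpha$ with $e\in(y')C$. So $h$ is a monomial in $u$.
\end{proof}

\begin{Cor}\label{Cor_comp}
Let $\nu=\nu_1\circ\nu_2$ be centered at a Noetherian local domain $A_0$, and assume that $\nu_1$ is log uniformizable. Assume also that $\nu_2$ is log uniformizable on $A/\PI$ whenever $A$ is a local blowing up of $A_0$ along $\nu$ which is regular at the center $\PI$ of $\nu_1$. Then $\nu$ is log uniformizable.
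\end{Cor}
\begin{proof}
Let $0\neq g\in A_0$. There are $h_1\in gA_0$ and $f_i\in A_0$ such that the localization $B_1$ of $A_0[f_i/h_1]_i$ at the center of $\nu_1$ is regular, with $h_1$ a monomial. If $f_i/h_1\notin\VR_\nu$, then it is a unit of $B_1$, and we replace it by its inverse. Localizing the resulting algebra at the center of $\nu$, we obtain $A$ with $A_\PI=B_1$.

Let $h_0$ be the product of $h_1$ and of the inverted $f_i$. Then $A$ is a localization of a subalgebra of $A_0[1/h_0]$. Moreover $h_0=(a/b)y^\alpha$, where $a,b\in A\setminus\PI$ and $y_1,\ldots,y_n\in\PI$ is a regular system of parameters of $A_\PI$. Apply Lemma \ref{Le_comp} to $ab$. The ring obtained is dominated by $\VR_\nu$. It is the ring of a chart for $(A,\nu)$ with denominator $hy_1\cdots y_n$, and $h_0$ divides a power of this denominator. We conclude by Lemma \ref{Le_mod} (1).
\end{proof}

\subsection{Passing to the completion}

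A real semivaluation centered at $A$ extends uniquely, by continuity, to one centered at $\hA$. The extension has the same value group and residue field, and we denote it by the same letter.

\begin{Lema}\label{Le_hat}
Let $v$ be a real semivaluation centered at $A$.
\begin{description}
\item[(1)] Let $B$ be the ring of an adic chart $(h,C)$ for $(\hA,v)$, and let $g\in A$ divide $h$. Then $(A,v)$ has a chart with denominator divisible by $g$ whose ring $B_0$ has a faithfully flat $A$-homomorphism $B_0\to B$.
\item[(2)] $v$ is log uniformizable on $A$ if and only if it is so on $\hA$.
\end{description}
\end{Lema}
\begin{proof}
We begin with a remark. Let $h_0\in A$ have finite value, and let $C_0\subseteq A[1/h_0]$ be a finitely generated $A$-algebra on which $v\geq0$. By flatness $C_0\otimes_A\hA\subseteq\hA[1/h_0]$, and this ring agrees with $C_0$ modulo every power of $\MI$. Hence:
\begin{equation}\label{eq_2}
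\begin{array}{c}
\text{the localizations of $C_0$ and $C_0\otimes_A\hA$ at the centers of $v$}\\
\text{have the same completion.}
\end{array}
\end{equation}

(1) Replacing $h$ by a power, write $C=\hA[f_i/h]_i$. Choose $N$ with $\MI^NB\subseteq hB$ and set $I=(h,f_i)_i+\MI^N\hA$. Then $IB=hB$, and $B$ is the local ring of the blowing up of $I$ at the center of $v$. Since $I$ is open, $I=I_0\hA$ with $I_0=I\cap A$. Choose $h_0\in I_0$ generating $IB$, and let $B_0$ be the localization of $A[I_0/h_0]$ at the center of $v$. By (\ref{eq_2}), $B_0$ and $B$ have the same completion. So $B_0$ is regular and $B_0\to B$ is faithfully flat.

Let $u$ be a parameter of $B$ dividing $h$. The prime $uB$ contains $\MI$, and $B/\MI B=B_0/\MI B_0$. Thus $uB$ is extended from $B_0$, and we may take $u\in B_0$. By faithful flatness, $h_0g$ is a monomial of $B_0$ in these parameters. We use it as the denominator.

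(2) The ``if'' part follows from (1) and Lemma \ref{Le_tor}. Conversely, let $g\in\hA$ have finite value. Choose $N$ with $v(\MI^N)>v(g)$ and $g_0\in A$ with $g-g_0\in\MI^N\hA$. Take a chart $(h_0,C_0)$ for $(A,v)$ with $g_0\mid h_0$ and $\MI^N/g_0\subseteq C_0$. By (\ref{eq_2}), $(h_0,C_0\otimes_A\hA)$ is a chart for $(\hA,v)$. In its ring $g/g_0$ is a unit.
\end{proof}

\begin{Lema}\label{Le_fib}
Let $v$ be a rank one valuation centered at a Noetherian local domain $A$, and let $\PP$ be its support in $\hA$.
\begin{description}
\item[(1)] If some local blowing up of $A$ along $v$ is regular, then $\hA_\PP$ is regular.
\item[(2)] If $\hA_\PP$ is regular and $v$ is log uniformizable on $\hA/\PP$, then it is so on $A$.
\end{description}
\end{Lema}
\begin{proof}
In (1), write the regular ring as a localization of an algebra $C_0$ as in (\ref{eq_2}). The corresponding local ring of $C_0\otimes_A\hA$ is regular, and $\hA_\PP$ is a localization of it because $h_0\notin\PP$. Part (2) follows from Lemma \ref{Le_comp}, applied to $\hA$, and Lemma \ref{Le_hat}.
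\end{proof}

\subsection{Families of semivaluations}

Let $V$ be a complete rank one valuation ring, with valuation $v$, maximal ideal $\MI_V$ and residue field $\kappa$. Let $V\langle\sigma\rangle$ be the ring of power series in $\sigma=(\sigma_1,\ldots,\sigma_n)$ whose coefficients tend to zero. Its Gauss valuation assigns to a series the least value of its coefficients. Consider a homomorphism
\[
\psi:A\lra V\langle\sigma\rangle\quad\text{with}\quad\psi(\MI)\subseteq\MI_VV\langle\sigma\rangle,\quad\psi(\MI)\neq0.
\]
Let $w(f)$ be the Gauss valuation of $\psi(f)$, and for $c\in V^n$ set $w_c(f)=v(\psi(f)(c))$. These are semivaluations centered at $A$. The semivaluation $w$ is real, its value group is contained in that of $v$, and its residue field is contained in $\kappa(\sigma)$.

\begin{Lema}\label{Le_spec}
Let $(h,C)$ be a chart for $(A,w)$. There is a non-zero $P\in\kappa[\sigma]$ such that the following holds whenever the residue $\overline c$ of $c$ satisfies $P(\overline c)\neq0$.
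\begin{description}
\item[(1)] $(h,C)$ is a chart for $(A,w_c)$, and it is adic if it is adic for $w$.
\item[(2)] Let $\zeta_1,\ldots,\zeta_n\in C$ have $w$-residues $\sigma_i-\overline c_i$. Then the $\zeta_i$, together with the parameters dividing $h$, are part of a regular system of parameters of $C$ at the center of $w_c$.
\end{description}
\end{Lema}
\begin{proof}
Write $\psi(h)=\lambda H$, where $\lambda\in V$ and $H$ has non-zero reduction $\overline H\in\kappa[\sigma]$. If $f/h^j\in C$, then $\psi(f)\in\lambda^jV\langle\sigma\rangle$. So $\psi$ extends to $C\to V\langle\sigma\rangle[1/H]$. Let
\[
\rho:C\lra\kappa[\sigma,1/\overline H]
\]
be the reduction. Its kernel is the center $\QI$ of $w$. If $\overline H(\overline c)\neq0$, then $w_c(h)<\infty$, $w_c\geq0$ on $C$, and the center of $w_c$ is $\QI_c=\rho^{-1}((\sigma-\overline c))\supseteq\QI$.

Let $u_1,\ldots,u_d\in C$ be a regular system of parameters of $C_\QI$ in which $h$ is a monomial. The domain $C/\QI$ is of finite type over the field $A/\MI$, so its regular locus is open and non-empty. Hence there is $e\in C\setminus\QI$ such that, after inverting $e$, the ideal $\QI$ is generated by $u$, the ring $C/\QI$ is regular and $h$ is a monomial in $u$. In the adic case we also arrange that $\MI^N\subseteq hC[1/e]$.

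Let $P$ be the product of $\overline H$ and a numerator of $\rho(e)$. If $P(\overline c)\neq0$, then $e\notin\QI_c$. So $C_{\QI_c}/(u)$ is regular and $(u)$ has height $d$. Thus $C_{\QI_c}$ is regular and $u$ is part of a regular system of parameters. This proves (1).

The local homomorphism $C_{\QI_c}\to\kappa[\sigma]_{(\sigma-\overline c)}$ induced by $\rho$ kills $u$ and sends $\zeta$ to a regular system of parameters. So in a linear relation among the $u_j$ and the $\zeta_i$ modulo the square of the maximal ideal, the coefficients of the $\zeta_i$ vanish. Then those of the $u_j$ vanish too. This proves (2).
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{Teo_2}}

We need two Propositions. The first one uniformizes a valuation with an adapted model by means of valuations with larger residue fields.

\begin{Prop}\label{Pr_1}
Let $A$ be a regular local ring which contains a field and has infinite residue field $k$. Let $v$ be a rank one valuation of $K=\Quot(A)$ to which $A$ is adapted. Assume that every valuation of $K$ centered at $A$, with value group contained in $vK$ and residue field transcendental over $k$, is log uniformizable. Then $v$ is log uniformizable.
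\end{Prop}
\begin{proof}
Let $(x_1,\ldots,x_s,z_1,\ldots,z_n)$ be a regular system of parameters such that the $v(x_i)$ form a basis of $vK\otimes\Q$. We will prove the following.

\medskip
\noindent$(*)$ \emph{Let $0\neq g\in A$ and let $b$ be a monomial in $x$ with $v(b)<v(g)$. Then $(A,v)$ has a chart whose denominator is divisible by $x_1\cdots x_s$ and whose ring contains $g/b$.}

\medskip
\noindent\textbf{Step 1: $(*)$ suffices.} Let $0\neq f\in A$. There are $N\geq1$ and $\alpha\in\Z^s$ such that $\theta=f^N/x^\alpha$ has value zero. Its residue is algebraic over $k$, so $v(Q(\theta))>0$ for some monic $Q\in A[X]$. Write $Q(\theta)=g/b$ with $g\in A$ and $b$ a monomial in $x$. Let $B$ be the ring given by $(*)$, or $B=A$ if $g=0$. Then $\theta$ is integral over $B$ and has value zero, so it is a unit of $B$. Hence $f$ divides a power of the denominator in $B$, as required.

In proving $(*)$ we will replace $A$ by local blowing ups which are again adapted to $v$. Each time, the old $x_i$ and the denominator of the blowing up will be monomials in the new $x_i$. This is allowed by Lemma \ref{Le_mod}.

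\medskip
\noindent\textbf{Step 2: the choice of a radius.} Write $\hA=k[[x,z]]$, and define the Hasse derivatives $\partial_I$ by $f(x,z+Z)=\sum_I\partial_I(f)Z^I$. For real $\delta>0$ set
\[
\varphi(\delta)=\min_I\big(v(\partial_Ig)+|I|\delta\big).
\]
This function is continuous, concave and non-decreasing, and it equals $v(g)$ for large $\delta$. Write $g=\sum_\alpha x^\alpha g_\alpha(z)$. Let $x^\alpha$ be the monomial of least value with $g_\alpha\neq0$, let $e=v(x^\alpha)$, and let $m$ be the order of $g_\alpha$. All the $\partial_Ig$ have value at least $e$, with equality for some $I$ with $|I|=m$. Hence
\begin{equation}\label{eq_3}
e\leq\varphi(\delta)\leq e+m\delta .
\end{equation}

If $e>v(b)$, then $g$ lies in an ideal of $A$ generated by finitely many monomials in $x$ of value greater than $v(b)$. In this case $(*)$ follows from the principalization of monomial ideals. This includes the case $m=0$, where $e=v(g)$.

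So assume that $e\leq v(b)$ and $m\geq1$. By (\ref{eq_3}) and concavity, all the slopes of $\varphi$ are at most $m$. Therefore
\[
J=\{\delta>0\mid v(b)<\varphi(\delta)<v(g)\}
\]
is an open interval of length at least $\eta/m$, where $\eta=v(g)-v(b)$. We claim that we may assume
\begin{equation}\label{eq_4}
v(x^\gamma)\in J\quad\text{for some monomial } x^\gamma\in A.
\end{equation}

Suppose that $s\geq2$. The values of the Laurent monomials in $x$ are dense in $\R$, so one of them lies in $J$. It belongs to the ring after finitely many blowing ups along ideals $(x_i,x_j)$. Each of these replaces some $x_i$ by $x_i/x_j$ and changes neither $k$ nor $z$. So it is compatible with the $\partial_I$ and does not change $\varphi$.

Suppose that $s=1$, and write $x=x_1$. It is enough to arrange that $m\,v(x)<\eta$. Say that $v(z_1)$ is least among the $v(z_i)$. Write $v(z_1)/v(x)=a/d$ with $a,d$ coprime positive integers, and choose integers $a',d'$ with $a'd+d'a=1$. Set
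\[
T=x^{a'}z_1^{d'},\qquad U=z_1^d/x^a,\qquad Z_i=z_i/z_1\quad(2\leq i\leq n).
\]
Then $x=T^dU^{-d'}$ and $z_1=T^aU^{a'}$. The ring $C=A[T,U^{\pm1},Z]$ lies in $\VR_v\cap A[1/xz_1]$. The residues of $U$ and the $Z_i$ are algebraically independent over $k$ for the monomial valuation which gives $x$ weight $d$ and each $z_i$ weight $a$. Hence $C/TC=k[U^{\pm1},Z]$. So the localization of $C$ at the center of $v$ is regular and adapted to $v$, with $T$ in the role of $x$.

We compare the numbers $e$ and $m$ for the two rings. The number $m$ is the order of $g_0=g/x^\alpha\in A$ modulo $x$. Let $F(x,z)$ be the initial form of $g_0$ for the above weights, and let $\omega$ be its weight. Then $1\leq\omega\leq am$, so $F(1,z)$ is a non-zero polynomial of degree at most $m$. In $C$ we have $g_0=T^\omega g_1$. The finite injection
\[
k[U^{\pm1},Z]\lra k[z_1^{\pm1},z_2,\ldots,z_n],\qquad U\mapsto z_1^d,\quad Z_i\mapsto z_i/z_1,
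\]
sends $g_1\bmod T$ to $F(1,z)$ times a power of $z_1$. Since $F(1,z)$ has order at most $m$ at every maximal ideal, so does $g_1\bmod T$.

Thus $m$ does not increase, $v(x)$ is replaced by $v(T)=v(x)/d$, and $e$ increases by at least $v(T)$. We repeat the construction. Since $e$ is bounded by $v(g)$, after finitely many steps either $e>v(b)$, and we are done, or $m\,v(x)<\eta$. This proves the claim.

\medskip
\noindent\textbf{Step 3: translation.} Let $\delta=v(x^\gamma)$ be as in (\ref{eq_4}). We may assume that $b=x^\beta$, with no unit factor. Let $V$ be the completion of $\VR_v$. Using the natural map $\hA\to V$, define
\[
\psi:\hA\lra V\langle\sigma\rangle,\qquad\psi(f)=\sum_I\partial_I(f)\,x^{|I|\gamma}\sigma^I .
\]
Let $w$ and $w_c$ be as in \S2.4. Since $w\leq v$ on $A$, the semivaluation $w$ defines a valuation of $K$. We have $w(x_i)=v(x_i)$ and $w(g)=\varphi(\delta)<v(g)$. So the constant term of $\psi(g)$ does not have the least value. Choose $N\geq 1$ and $\alpha'\in\Z^s$ with $w(g^N/x^{\alpha'})=0$. The residue of this element is a non-constant polynomial in $\sigma$, hence transcendental over $k$. By hypothesis $w$ is log uniformizable on $A$, and by Lemma \ref{Le_hat} it is so on $\hA$.

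Choose $M$ with $M\delta>v(b)$. Since $\partial_{I'}\partial_I$ is an integer multiple of $\partial_{I+I'}$, we have
\[
w\big(x^{|I|\gamma}\partial_Ig\big)\geq w(g)>w(b)\qquad\text{for all }I.
\]
By Lemma \ref{Le_tor} there is an adic chart $(h,C)$ for $(\hA,w)$ such that $x_1\cdots x_s\mid h$ and
\begin{equation}\label{eq_5}
x^{M\gamma}/b\in C,\qquad x^{|I|\gamma}\partial_I(g)/b\in C\quad\text{for }|I|<M.
\end{equation}
As $k$ is infinite, Lemma \ref{Le_spec} gives $c\in k^n$ such that $(h,C)$ is an adic chart for $(\hA,w_c)$.

Let $\tau$ be the continuous $k$-automorphism of $\hA$ given by $\tau(x)=x$ and $\tau(z)=z+cx^\gamma$. Then $w_c=v\circ\tau$, so $(\tau h,\tau C)$ is an adic chart for $(\hA,v)$. Its denominator is divisible by $x_1\cdots x_s$. Taylor's formula gives
\[
\tau^{-1}(g)\equiv\sum_{|I|<M}(-c)^Ix^{|I|\gamma}\partial_Ig\pmod{x^{M\gamma}\hA}.
\]
By (\ref{eq_5}) we have $\tau^{-1}(g)/b\in C$, that is, $g/b\in\tau C$. Now apply Lemma \ref{Le_hat} (1) to the element $x_1\cdots x_s$. By faithful flatness, $b$ divides $g$ in the ring of the chart for $(A,v)$ so obtained. This proves $(*)$.
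\end{proof}

The second Proposition passes from a field to the subvarieties of its models.

\begin{Prop}\label{Pr_2}
Let $A$ be a Noetherian local domain which contains a field and has infinite residue field. Let $\PI$ be a prime such that $A_\PI$ and the formal fibre of $A$ over $\PI$ are regular. Let $\mu$ be a rank one valuation centered at $A/\PI$. Assume that every valuation of $\Quot(A)$ centered at $A$, with value group contained in that of $\mu$, is log uniformizable. Then $\mu$ is log uniformizable on $A/\PI$.
\end{Prop}
\begin{proof}
Let $\PP$ be the support of $\mu$ in $\hA$, and set $D=\hA/\PP$, with maximal ideal $\MI_D\neq0$. The prime $\PP$ lies over $\PI$, so $\hA_\PP/\PI\hA_\PP$ and $\hA_\PP$ are regular. Let $n=\dim\hA_\PP$. By Lemma \ref{Le_fib} (2), applied to $A/\PI$, it is enough to prove that $\mu$ is log uniformizable on $D$. Fix $0\neq g\in D$. A bar will denote the image in $D$.

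\medskip
\noindent\textbf{Step 1: moving $D$ inside $\hA$.} Write $\hA=S/I$ with $S=k[[X_1,\ldots,X_l]]$, and let $\QQ\subseteq S$ be the preimage of $\PP$. Since $\hA_\PP$ is regular, $S_\QQ$ has a regular system of parameters
\[
G=(F_1,\ldots,F_e,y_1,\ldots,y_n)
\]
with $F_j\in I$, $y_i\in\QQ$ and $dI\subseteq(F)$ for some $d\in S\setminus\QQ$.

Consider the derivations $\partial/\partial X_j$ of $S$. In characteristic $p$ consider also the derivations $\partial/\partial b_\lambda$ attached to a $p$-basis $(b_\lambda)$ of $k$, acting on the coefficients. By Nagata's Jacobian criterion (\cite{Nag_1}, \cite[\S30]{Mat}) there are $\partial_1,\ldots,\partial_{e+n}$ among them with $\det(\partial_jG_i)\notin\QQ$. (The criterion is often stated with arbitrary derivations. On finitely many elements these are limits of linear combinations of ours, and $\QQ$ is closed, so the two forms agree.)

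Adding a new variable $\varepsilon_j$ to the $X$ or $b_\lambda$ which corresponds to $\partial_j$ defines a homomorphism $S\to S[[\varepsilon]]$. In characteristic $p$ we use here that $k$ is formally \'etale over $\mathbb F_p[b_\lambda]_\lambda$ (\cite[\S26]{Mat}). Reducing modulo $\QQ$, we obtain
\[
\Theta:S\lra D[[\varepsilon]],\qquad\Theta(f)\equiv\overline f+\sum_j\overline{\partial_jf}\,\varepsilon_j\pmod{(\varepsilon)^2}.
\]
Thus $\Theta(G)=M\varepsilon+H(\varepsilon)$, where $M$ is a square matrix over $D$ with $\Delta=\det M\neq0$ and the entries of $H$ lie in $(\varepsilon)^2$. Let $M^*$ be the adjugate of $M$, and choose
\[
0\neq a\in g\Delta\,\MI_D .
\]

Let $D\langle\sigma\rangle\subseteq D[[\sigma]]$ be the $\MI_D$-adic completion of $D[\sigma_1,\ldots,\sigma_n]$. We look for $\xi\in D\langle\sigma\rangle^{e+n}$ with
\[
M(a^2\xi)+H(a^2\xi)=a^3\,(0,\sigma).
\]
Write $H(a^2\xi)=a^4H_1(\xi)$. The entries of $H_1$ are power series over $D$ with no constant term whose coefficients tend to zero. Multiplying by $M^*$ and dividing by $a^2\Delta$, we get the equivalent equation
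\[
\xi=\frac a\Delta\,M^*(0,\sigma)-\frac{a^2}\Delta\,M^*H_1(\xi).
\]
The right hand side is a contraction for the $\MI_D$-adic topology. Iterating from $\xi=0$, we find a solution which vanishes at $\sigma=0$.

Define $\psi:S\to D\langle\sigma\rangle$ by $\psi(f)=\Theta(f)(a^2\xi)$. Then
\begin{equation}\label{eq_6}
\psi(F_j)=0,\quad\psi(y_i)=a^3\sigma_i,\quad\psi(f)(0)=\overline f,\quad\psi(f)\equiv\overline f\pmod{a^2}.
\end{equation}
Since $\psi(d)\neq0$ and $D\langle\sigma\rangle$ is a domain, $\psi(I)=0$. From now on we regard $\psi$ as a homomorphism $\hA\to D\langle\sigma\rangle$.

\medskip
\noindent\textbf{Step 2: a valuation of $\Quot(A)$.} By (\ref{eq_6}), $\psi$ induces a local homomorphism $\hA_\PP\to\Quot(D)[[\sigma]]$. It is the identity on residue fields and sends a regular system of parameters to a regular system of parameters. So it is injective. Therefore $\ker\psi$ is the unique minimal prime $\NI$ of $\hA$ contained in $\PP$. By flatness $\NI\cap A=0$. Since $\hA/\NI$ is a complete local domain, it is catenary, and
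\begin{equation}\label{eq_7}
\dim\hA/\NI=\dim D+n .
\end{equation}

Let $V\supseteq D$ be the completion of the valuation ring of $\mu$. Compose $\psi$ with $D\langle\sigma\rangle\subseteq V\langle\sigma\rangle$, and let $w$ and $w_c$ be as in \S2.4. The support of $w$ is $\NI$, so $w$ defines a valuation of $\Quot(A)$. By hypothesis and Lemma \ref{Le_hat}, it is log uniformizable on $\hA$.

Let $\tilde a\in\hA$ lift $a$. By (\ref{eq_6}) we have $\psi(\tilde a)\in a(1+aD\langle\sigma\rangle)$. So $y_i/\tilde a^3$ has value zero and residue $\sigma_i$ for $w$. Take a chart $(h,C)$ for $(\hA,w)$ with $\tilde a\mid h$ and $y_i/\tilde a^3\in C$ for all $i$. As $k$ is infinite, there is $c\in D^n$ for which Lemma \ref{Le_spec} applies. Let $B$ be the localization of $C$ at the center of $w_c$.

\medskip
\noindent\textbf{Step 3: restricting the chart.} Define $\phi:\hA\to D$ by $\phi(f)=\psi(f)(c)$, so that $w_c=\mu\circ\phi$. The local homomorphism $\phi$ agrees with the projection modulo $\MI_D^2$. Since the rings are complete, $\phi$ is surjective. It extends to $C\to D[1/\phi(h)]$. Let $\overline C$ be the image and $\overline B$ its localization at the center of $\mu$. Then $\overline B=B/\mathfrak r$ for a prime $\mathfrak r$, and $B_{\mathfrak r}=\hA_{\ker\phi}$ because $\phi(h)\neq0$.

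The ring $B_{\mathfrak r}$ is a domain, so $\NI$ is the only minimal prime of $\hA$ contained in $\ker\phi$. Since $\hA/\ker\phi\cong D$, equation (\ref{eq_7}) shows that $\mathfrak r$ has height $n$.

The element $\phi(y_i)/\phi(\tilde a)^3$ lies in $D$ and is congruent to $c_i$ modulo $\MI_D$. Write it as $\phi(t_i)$ with $t_i\in\hA$, and set
\[
\zeta_i=y_i/\tilde a^3-t_i\in C.
\]
Then $\zeta_i\in\mathfrak r$, and the $w$-residue of $\zeta_i$ is $\sigma_i$ minus the residue of $c_i$. By Lemma \ref{Le_spec} (2), the $\zeta_i$ and the parameters dividing $h$ are together part of a regular system of parameters of $B$. In particular $(\zeta)$ is a prime of height $n$, so $\mathfrak r=(\zeta)$. Hence $\overline B$ is regular and $\phi(h)$ is a monomial in it.

Thus $(\phi(h),\overline C)$ is a chart for $(D,\mu)$. Its denominator is divisible by $\phi(\tilde a)$, which is $a$ times a unit, and therefore by $g$.
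\end{proof}

We can now prove Theorem \ref{Teo_2}. We show that the valuations in its conclusion are log uniformizable.

Consider first the rank one valuations of rational rank at most $r$ which have a given center $\QI$ in $R$. By Abhyankar's inequality, the transcendence degrees of their residue fields over $\Quot(R/\QI)$ are bounded. Suppose that one of them is not log uniformizable, and choose such a $v$ with this degree maximal. Let $A$ be a model adapted to $v$. Every valuation in the hypothesis of Proposition \ref{Pr_1} has center $\QI$, rational rank at most $r$ and larger residual transcendence degree. So it is log uniformizable. The Proposition shows that $v$ is log uniformizable, a contradiction.

We continue by induction on the rank, which is finite. Write $\nu=\nu_1\circ\nu_2$ with $\nu_2$ of rank one. Then $\nu_1$ is a valuation of the same field $K$, and it is log uniformizable by induction. Let $A$ be a model dominated by $\VR_\nu$ which is regular at the center $\PI$ of $\nu_1$. Let $\mu$ be the restriction of $\nu_2$ to $\Quot(A/\PI)$.

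If $\mu$ is trivial, then $A/\PI$ is a field and $\mu$ is log uniformizable. Otherwise $\mu$ has rank one and rational rank at most $r$. The formal fibres of $A$ are regular because $R$ is quasi-excellent. By the rank one case Proposition \ref{Pr_2} applies, so $\mu$ is log uniformizable on $A/\PI$. By Corollary \ref{Cor_comp}, $\nu$ is log uniformizable. \qed

\subsection{Proof of Theorem \ref{Teo_1} and Corollary \ref{Cor_1}}

Let $v$ be a rank one valuation of $K$ over $R$. Its rational rank and its residual transcendence degree are finite. So it dominates a model $A$ over whose residue field the residue field of $v$ is algebraic, and there are $g_1,\ldots,g_q\in A$ whose values span $vK\otimes\Q$. A regular model between $A$ and $\VR_v$, dominated by $\VR_v$, in which the $g_i$ are monomials is adapted to $v$. Hence Theorem \ref{Teo_1} follows from Theorem \ref{Teo_2}, applied for every $r$.

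If $v$ has rational rank one, then every regular model containing $A$ and dominated by $\VR_v$ is adapted. The rank of a valuation equals its rational rank exactly when all its components have rational rank one. So part (1) of the Corollary is the case $r=1$ of Theorem \ref{Teo_2}.

For (2), let $E$ be a function field over $k$ of transcendence degree smaller than $n$. Since $k$ is perfect, $E$ is the function field of a closed subvariety $Y$ of $\mathbb P^n_k$. Let $\mu$ be a rank one valuation of $E$ over $k$, and let $A$ be the local ring of $\mathbb P^n_k$ at the center of $\mu$ on $Y$. By the proof of Theorem \ref{Teo_2}, the rank one valuations of $k(X_1,\ldots,X_n)$ are log uniformizable. By Proposition \ref{Pr_2}, so is $\mu$. Now apply Theorem \ref{Teo_1} to $E$. \qed

\subsection{Proof of Theorem \ref{Teo_3}}

Clearly (c) implies (a). Assume (a). Let $A\in\mathcal M$ and let $\PP$ be a prime of $\hA$. To prove that the formal fibre is regular at $\PP$, we may replace $A$ by $A/(\PP\cap A)$ and assume that it is not a field. Then $\hA/\PP$ is a Noetherian local domain of positive dimension, so it is dominated by a discrete valuation ring. The induced valuation of $\Quot(A)$ is discrete and centered at $A$, and its support in $\hA$ is $\PP$. By Lemma \ref{Le_fib} (1), $\hA_\PP$ is regular. This proves (b).

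Assume (b). Let $v$ be a rank one valuation centered at a domain $A\in\mathcal M$, with support $\PP$ in $\hA$. Then $\hA_\PP$ is regular. The complete local domain $\hA/\PP$ is excellent, and it contains $\Q$ or has dimension at most three. By Theorem \ref{Teo_known} and Lemma \ref{Le_fib} (2), $v$ is log uniformizable on $A$. By induction on the rank, Corollary \ref{Cor_comp} and the closure properties of $\mathcal M$ show that every valuation centered at a domain in $\mathcal M$ is log uniformizable. This proves (c). \qed

\begin{Exa}\label{Ex_1}
Theorem \ref{Teo_1} fails without quasi-excellence, even for regular rings of characteristic zero. Nagata \cite[Appendix, Example 7]{Nag_2} constructed a two-dimensional regular local ring $R$ with completion $\Q[[x,y]]$ and a prime element $z\in R$ such that $z=(y+\omega)^2$ for some $\omega\in x\Q[[x]]$. Let $K=\Quot(R)$.

A rank one valuation of $K$ centered at $R$ is log uniformizable, by Theorem \ref{Teo_known} and Lemma \ref{Le_fib} (2). Every other rank one valuation of $K$ over $R$ has as its ring the localization of $R$ at a prime of height one, so it is log uniformizable too.

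Let $\nu_1$ be the $z$-adic valuation, let $\mu$ be the valuation induced by
\[
R/zR\subseteq\Q[[x,y]]/(y+\omega)=\Q[[x]],
\]
and let $\nu=\nu_1\circ\mu$. Suppose that $z$ is a monomial in a regular model $B$ dominated by $\VR_\nu$. The center $\PI$ of $\nu_1$ in $B$ has height one and contains $z$, so it is generated by a parameter. Then $B/\PI$ is a regular local blowing up of $R/zR$ along $\mu$. This contradicts Lemma \ref{Le_fib} (1), because the completion of $R/zR$ is not reduced at its minimal prime. So $\nu$ does not admit embedded local uniformization.
\end{Exa}

\end{document}
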